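\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, latexsym, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{statement}[theorem]{Statement}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\diam{\operatorname{diam}}
\def\id{\operatorname{id}}
\def\Fr{\operatorname{Fr}}

\begin{document}

\title{Wild homogeneous spheres\\ of codimension one in $\mathbb R^n$, $n\geqslant 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
For each $n\geqslant 5$ we construct an $(n-1)$-sphere
$\Sigma\subset\mathbb R^n$ which is wild at every point, although
every homeomorphism of $\Sigma$ onto itself extends to a homeomorphism
of $\mathbb R^n$.
Thus, in these dimensions, neither homogeneity nor strong homogeneity
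of a codimension one sphere implies its tameness.
More generally, we show that every non-empty perfect compact proper subset of $S^n$,
$n\geqslant 5$, can be re-embedded so that it becomes everywhere wild and
keeps all its ambient symmetries.
This extends a theorem of R.J.~Daverman (1979) on Cantor sets.
\end{abstract}

\section{Introduction and Statements of Main Results}

A central question in the theory of wild embeddings is which
properties of a round sphere force a topological $(n-1)$-sphere in
$\mathbb R^n$ to be tame. The known answers are described in the surveys
\cite{BC}, \cite{Daverman78} and in the book \cite{DV}.

Spheres of codimension one are more restricted in this respect than
other compacta. For example, R.H.~Bing showed that any uncountable family of
pairwise disjoint $2$-spheres in $\mathbb R^3$ contains a tame one
\cite{Bing57}, \cite{Bing61}. In contrast, for any non-empty perfect compactum
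$X\subset\mathbb R^{n-1}$, $n\geqslant 3$, O.~Frolkina constructed in
$\mathbb R^n$ a Cantor set of disjoint, ambiently incomparable,
non-locally-hyperplanar copies of $X$ \cite{Frolkina}.

The property studied in this paper is symmetry.
A subset $X$ of $\mathbb R^n$ or $S^n$ is {\it homogeneously embedded\/}
if for any $x,y\in X$ some homeomorphism of the ambient space takes $X$
onto $X$ and $x$ to $y$. It is {\it strongly homogeneously embedded\/} if every
homeomorphism of $X$ onto itself extends to a homeomorphism of the ambient space.

In codimension at least two, these conditions do not exclude wildness.
Homogeneous wild knots were found by H.G.~Bothe \cite{Bothe};
for further examples, including higher-dimensional ones, see
\cite{HV1}, \cite{HV2}.
The Double Suspension Theorem of R.D.~Edwards and J.W.~Cannon provides
strongly homogeneous wild circles in $S^n$, $n\geqslant 5$
\cite{Edwards-susp}, \cite{Cannon}.
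R.J.~Daverman constructed strongly homogeneous wild Cantor sets in $S^n$,
$n\geqslant 5$ \cite{Daverman79}.

It is an old problem whether a homogeneously embedded, or at least a strongly
homogeneously embedded, sphere of codimension one must be tame.
(A related question from \cite{Daverman78}, on $2$-spheres in $\mathbb R^3$ all of whose
{\it isotopies\/} extend, was answered by G.G.~Garza \cite{Garza}.)
As far as we know, no homogeneously embedded wild closed manifold of codimension one
has been found in any dimension.
We solve both versions of the problem in the negative for all $n\geqslant 5$.

\begin{theorem}\label{sphere}
For each $n\geqslant 5$ there exists an $(n-1)$-sphere
$\Sigma\subset\mathbb R^n$ which is not locally flat at any of its points,
and such that every homeomorphism of $\Sigma$ onto itself extends to a
homeomorphism of $\mathbb R^n$ onto itself.
\end{theorem}

This is a special case of a general re-embedding theorem.
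In its statement, ``everywhere wild'' is understood as in Definition~\ref{wild};
an everywhere wild submanifold of positive codimension is nowhere locally flat.
The frontier of a set $F$ is denoted by $\Fr F$.

\begin{theorem}\label{main}
Let $n\geqslant 5$, and let $F\neq S^n$ be a non-empty perfect compact subset of $S^n$.
Let $\pi\neq 1$ be the fundamental group of a smooth homology $(n-2)$-sphere.
Then there exists an embedding $e:F\to S^n$ such that $e(F)$ is everywhere wild, and

(i) for every homeomorphism $f$ of $S^n$ with $f(F)=F$ there is a
homeomorphism $\widehat f$ of $S^n$ with $\widehat f\circ e=e\circ f|_F$.

Further:

(ii) there is a bijection $W\mapsto W'$ between the components of $S^n-F$ and
those of $S^n-e(F)$ such that $\pi_1(W')\cong\pi_1(W)\times\pi$;

(iii) every isotopy $g_t$ of $S^n$ with $g_0=\id$ and $g_t(e(F))=e(F)$ for all $t$
keeps each point of $e(\Fr F)$ fixed.
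\end{theorem}

\begin{corollary}\label{examples}
Let $n\geqslant 5$. Each of the following spaces has an everywhere wild,
strongly homogeneous embedding in $S^n$:
the sphere $S^k$, $1\leqslant k\leqslant n-1$;
the cell $I^k$, $1\leqslant k\leqslant n$;
any non-empty perfect compactum embeddable in $\mathbb R^m$, where $2m\leqslant n$.

Any closed connected smooth submanifold of $S^n$ of dimension $k$,
$1\leqslant k\leqslant n-1$, has an everywhere wild homogeneous embedding in $S^n$.
\end{corollary}

\begin{remark}
We comment on the hypotheses and conclusions.

1) A suitable homology sphere exists for each $n\geqslant 5$.
For $n=5$ take the Poincar\'e sphere $P$. For $n\geqslant 6$ take
$\partial (P_0\times D^{n-4})$, where $P_0$ is $P$ minus an open ball.
Using connected sums and (ii), we obtain infinitely many inequivalent spheres in
Theorem~\ref{sphere}. For $n\geqslant 7$, the group $\pi$ may be any non-trivial
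finitely presented group with $H_1(\pi)=H_2(\pi)=0$ \cite{Kervaire}.

2) Perfectness of $F$ is necessary, since no embedding is wild at an isolated point.

3) By (iii), the sphere $\Sigma$ has an unusual combination of properties:
all its homeomorphisms extend, but no non-constant isotopy of $\Sigma$ extends
to an ambient isotopy.

4) The construction needs a non-simply connected homology sphere of dimension
$n-2$. It does not settle the cases $n=3$ and $n=4$.
\end{remark}

The idea of the construction is as follows. In $S^n-F$ we place an infinite
$3$-dimensional handlebody $R$, called a {\it net}, which becomes finer and finer near $F$.
Its boundary $Q$ is a surface with a tubular neighborhood $Q\times D^{n-2}$.
We replace each fibre $D^{n-2}$ by a punctured homology sphere,
and obtain a new compactum $Y\supset F$.
(See Definitions~\ref{net} and~\ref{Y}.)
Theorem~\ref{main} follows from the next two results.
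The first one provides the symmetries.

\begin{theorem}\label{nets}
For $n$ and $F$ as in Theorem~\ref{main}, there exists a net in $S^n-F$.
Any two nets are equivalent; in particular, one is taken onto the other by
a homeomorphism of $S^n$ which is the identity on $F$.
\end{theorem}

\begin{theorem}\label{recognition}
The compactum $Y$ is homeomorphic to $S^n$.
\end{theorem}

Let us indicate the sources of our methods.
The closest earlier work is \cite{Daverman79}. There, as here, a wild set is produced
together with a self-map of $S^n$ whose point inverses are acyclic but not cell-like.
In \cite{Daverman79} the non-trivial point inverses lie over the wild set;
ours lie over a surface in the complement of $F$.
The proof of Theorem~\ref{nets} combines the familiar principle of
``uniqueness after stabilization'' with a version of von Neumann's lemma on
rearrangements of sequences, proved as in \cite{Halmos}.
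Theorem~\ref{recognition} rests on the characterization of manifolds due to
Edwards and F.~Quinn.

\section{Preliminaries}

Throughout, $n\geqslant 5$, the set $F$ is as in Theorem~\ref{main}, and
$\Omega=S^n-F$. We use the metric $d$ induced from $\mathbb R^{n+1}$.
We put $I=[0,1]$, and denote by $\mathring M$ the interior of a manifold $M$.
Corners of smooth manifolds are rounded without mention.
Transversality, isotopy extension and tubular neighborhoods are used freely; see \cite{Hirsch}.

\begin{definition}\label{wild}
A closed set $X\subset S^n$ is {\it locally standard\/} at $x\in\Fr X$ if there is a
homeomorphism of a neighborhood $U$ of $x$ onto an open set $V\subset\mathbb R^n$
which takes $X\cap U$ either into a hyperplane, or onto the intersection of $V$ with a
closed half-space. We call $X$ {\it everywhere wild\/} if it is not locally
standard at any point of $\Fr X$.
\end{definition}

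The first alternative is local hyperplanarity in the sense of \cite{Frolkina}.
The complement, in an open ball, of a closed subset of its equatorial disk is
homotopy equivalent to a suspension or to two points. Hence we have

\begin{statement}\label{free}
If $X$ is locally standard at $x$, then $x$ has a neighborhood $U$ such that each
component of $U-X$ has free fundamental group.
\end{statement}

The {\it size\/} of a non-empty set $A\subset S^n$ is
$$
\|A\|=\max\bigl\{\diam A,\ \sup\nolimits_{a\in A}d(a,F)\bigr\}.
$$
Thus a set of small size is both small and close to $F$.
The size of a path or a homotopy is the size of its image.
A countable family of compact subsets of $\Omega$ (or of paths, or of homotopies in $\Omega$)
is {\it null\/} if for each $\varepsilon>0$ only finitely many of its members have
size greater than $\varepsilon$. A null family is locally finite in $\Omega$.
A {\it modulus\/} is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$
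with $\omega(t)\to0$ as $t\to0$.

By $\mathcal G$ we denote the group of homeomorphisms of $S^n$ which are the identity on $F$
and restrict to diffeomorphisms of $\Omega$.
The following facts are immediate from the definitions.

\begin{statement}\label{small}
(a) For a null family $\{A_i\}$ there is a modulus $\omega$ such that the union of
any non-empty set $B\subset\Omega$ with all those $A_i$ which meet it has size at most $\omega(\|B\|)$.

(b) For a homeomorphism $f$ of $S^n$ with $f(F)=F$ there is a modulus $\omega$
such that $\|f(B)\|\leqslant\omega(\|B\|)$ for all non-empty $B\subset\Omega$.

(c) Let $O_j$ be pairwise disjoint open sets whose closures form a null family, and let
$g_j$ be a diffeomorphism of $\Omega$ with compact support in $O_j$.
Then the map which equals $g_j$ on each $O_j$, and is the identity elsewhere,
belongs to $\mathcal G$.
\end{statement}

\begin{definition}
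A {\it body\/} is a smooth $3$-dimensional submanifold-with-boundary of $\Omega$,
closed as a subset of $\Omega$, together with a framing
(a trivialization of its normal bundle).
Two bodies $T$, $T'$ are {\it equivalent}, $T\sim T'$, if some $g\in\mathcal G$ takes $T$ onto $T'$,
and takes the framing of $T$ to a framing homotopic to that of $T'$.

A $1$-handle {\it attached\/} to $T$ is a copy $h\subset\Omega$ of $D^2\times I$ which meets $T$
exactly in its {\it feet\/} $D^2\times\partial I\subset\partial T$, such that $T\cup h$
is a body whose framing extends that of $T$.
A {\it handlebody\/} is a body decomposed into pairwise disjoint $3$-balls ($0$-handles) and pairwise
disjoint $1$-handles attached to them, so that the family of all handles is null.
\end{definition}

\begin{definition}\label{net}
A null family of path connected compacta in $\Omega$ is {\it ample\/} if, for some modulus $\omega$,
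each point $y\in\Omega$ can be joined to a member of the family by a path in $\Omega$ of size at
most $\omega(d(y,F))$.

A handlebody $R_0$ is a {\it skeleton\/} if

N1) its $0$-handles form an ample family;

N2) for some modulus $\omega$, each path $\alpha$ in $\Omega$ with ends on $\partial R_0$
is homotopic rel ends to a path in $\partial R_0$, by a homotopy in $\Omega$ of size at most
$\omega(\|\alpha\|)$.

A {\it net\/} is a handlebody obtained from a skeleton by attaching an ample family of further
$1$-handles. These will be called the {\it spare\/} handles.
\end{definition}

\begin{lemma}\label{Q}
Let $R$ be a net and $Q=\partial R$. There is a modulus $\omega$ such that

Q1) each $y\in\Omega$ can be joined to $Q$ by a path in $\Omega$ of size at most $\omega(d(y,F))$;

Q2) each path $\alpha$ in $\Omega$ with ends on $Q$ is homotopic rel ends to a path in $Q$,
by a homotopy in $\Omega$ of size at most $\omega(\|\alpha\|)$.
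\end{lemma}

\begin{proof}
Each $0$-handle meets $Q$, so N1) implies Q1). For Q2), let $R_0$ be the skeleton of $R$.
If an end of $\alpha$ lies on a spare handle, join it along the side of this handle to
$Q\cap\partial R_0$. Apply N2), and push the resulting path in $\partial R_0$ off the interiors of the feet
of the spare handles. The sizes are controlled by Statement~\ref{small}(a).
\end{proof}

The surface $Q$ is framed by its outward normal in $R$, followed by the framing of $R$.
A {\it tube\/} is a smooth embedding $\tau:Q\times\mathbb R^{n-2}\to\Omega$ such that
$\tau(q,0)=q$, the framing defined by $\tau$ is homotopic to the given one, and
$\|\tau(\{q\}\times\mathbb R^{n-2})\|\leqslant\omega(d(q,F))$ for some modulus $\omega$.
Tubes exist in any neighborhood of $Q$.
Let $D$ be the closed unit disk in $\mathbb R^{n-2}$. The set $\tau(Q\times D)$ is closed in $\Omega$.

\begin{statement}\label{tubes}
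For any two tubes $\tau,\tau'$ there is $g\in\mathcal G$ with $g\circ\tau=\tau'$ on $Q\times D$.
\end{statement}

\begin{proof}
By uniqueness of tubular neighborhoods, $\tau$ and $\tau'$ are joined by an isotopy of embeddings
which is stationary on $Q\times\{0\}$. Its velocity field vanishes on $Q$.
Cut this field off sufficiently close to $Q$. We obtain a diffeomorphism $g_1$ of $\Omega$ which moves
each $x$ by less than $d(x,F)$, such that $g_1\tau(q,v)=\tau'(q,v)$ for $|v|\leqslant r(q)$;
here $r:Q\to(0,1)$ is a smooth function. Thus $g_1\in\mathcal G$.
Shrinking along the fibres of $\tau$ gives $s\in\mathcal G$ with
$s\tau(q,v)=\tau(q,r(q)v)$ for $v\in D$. Let $s'$ be the analogous map for $\tau'$.
Take $g=(s')^{-1}g_1s$.
\end{proof}

Let $H$ be a smooth homology $(n-2)$-sphere with $\pi_1(H)=\pi\neq1$.
Remove from $H$ the interior of a smooth ball. We get an acyclic manifold $H_0$ with
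$\pi_1(H_0)=\pi$ and $\partial H_0=\partial D$.
Let $K\subset H_0$ be the complement of an open collar of $\partial H_0$.
Choose a map $\rho:H_0\to D$ which is the identity on the boundary, sends $K$ to $0$, and
maps $H_0-K$ homeomorphically onto $D-\{0\}$.

\begin{definition}\label{Y}
Given a net $R$ and a tube $\tau$, put
$$
E=\Omega-\tau(Q\times\mathring D),\qquad
\Omega'=E\cup(Q\times H_0),\qquad Y=\Omega'\sqcup F,
$$
where $Q\times H_0$ is glued to $E$ by $\tau|_{Q\times\partial D}$.
Then $\Omega'$ is a smooth $n$-manifold.
Define $p:Y\to S^n$ as the identity on $E\cup F$, and by $p(q,z)=\tau(q,\rho(z))$ on $Q\times H_0$.
The topology of $Y$ is generated by the open subsets of $\Omega'$ and by the sets $p^{-1}(V)$, with $V$
open in $S^n$.
\end{definition}

The map $p:\Omega'\to\Omega$ is proper. It follows that $Y$ is compact; it is also Hausdorff and second
countable. Fix a metric on $Y$.
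The preimage $p^{-1}(x)$ is a copy of $K$ if $x\in Q$, and is a point otherwise.
Put $Z=p^{-1}(Q)=Q\times K$. Since $p$ is closed, it maps $Y-Z$ homeomorphically onto $S^n-Q$,
and we identify these two spaces. In particular, $F$ is embedded in $Y$. By compactness,
\begin{equation}\label{control}
\diam p^{-1}(B)\to0\quad\text{uniformly as}\quad\|B\|\to0 .
\end{equation}

We shall use three known results. The first is due to R.C.~Kirby and L.C.~Siebenmann.

\begin{statement}\label{KS}
Let $N\subset S^n$, $n\geqslant5$, be an open set homotopy equivalent to a graph.
Let $f:N\to S^n$ be an open topological embedding, and let $\varepsilon:N\to(0,\infty)$ be continuous.
Then there is a homeomorphism $k$ of $N$ onto itself such that $d(k(x),x)<\varepsilon(x)$ for all $x$,
and $f\circ k$ is a diffeomorphism onto $f(N)$.
\end{statement}

Indeed, concordance classes of smooth structures on $N$ are classified by the set $[N,TOP/O]$,
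which is trivial because $TOP/O$ is $2$-connected \cite[Essay IV, \S10; Essay V, \S5]{KS}.
Concordant structures are $\varepsilon$-isotopic by \cite[Essay I, Thm.~4.1]{KS}.

Recall that a space is $LC^k$ if each neighborhood $U$ of each point contains a neighborhood $U'$ of this
point such that all maps $S^j\to U'$, $0\leqslant j\leqslant k$, are null-homotopic in $U$.

\begin{statement}\label{Hurewicz}
Let $X$ be a finite-dimensional $LC^1$ compactum. Suppose that each point of $X$ has arbitrarily small
compact neighborhoods with trivial reduced integral \v Cech homology.
Then $X$ is an absolute neighborhood retract (ANR).
\end{statement}

Indeed, by a theorem of W.~Hurewicz \cite{Hurewicz} (see also \cite{Newman50}), an $LC^1$ compactum which is
homologically locally connected in dimensions at most $k$ is $LC^k$.
An $LC^k$ compactum of dimension at most $k$ is an ANR \cite[Chap.~V]{Borsuk}.

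A space has the {\it disjoint disks property\/} if any two maps of $D^2$ into it can be approximated
arbitrarily closely by maps with disjoint images.

\begin{statement}\label{EQ}
Let $n\geqslant5$, and let $X$ be a compact connected finite-dimensional ANR such that
$H_*(X,X-\{x\})\cong H_*(\mathbb R^n,\mathbb R^n-\{0\})$ for all $x\in X$.
Suppose that $X$ has the disjoint disks property, and that some non-empty open subset of $X$ is an $n$-manifold.
Then $X$ is an $n$-manifold. If, in addition, $X$ is simply connected and has the homology of $S^n$,
then $X\cong S^n$.
\end{statement}

Here $X$ is a cell-like image of a manifold by Quinn's theorem \cite{Quinn83}, \cite{Quinn87}, because
the resolution obstruction can be computed on any non-empty open subset.
Then $X$ is a manifold by Edwards' theorem \cite{Edwards}, \cite{D-dec}, \cite{DH}.
The last assertion is the generalized Poincar\'e conjecture \cite{Newman66}.

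\section{Reduction of Theorems~\ref{sphere} and~\ref{main} to
Theorems~\ref{nets} and~\ref{recognition}}

Take a net $R$, an open neighborhood $N\subset\Omega$ of $R$ which deformation retracts onto $R$,
and a tube $\tau$ with image in $N$. Note that $N$ is homotopy equivalent to a graph.
Construct $Y$, and let $e$ be the inclusion $F\subset Y$ followed by a homeomorphism $Y\cong S^n$ given
by Theorem~\ref{recognition}. We verify the assertions of Theorem~\ref{main} for the pair $(Y,F)$.

\medskip\noindent{\it Proof of (i).}
Let $f$ be a homeomorphism of $S^n$ with $f(F)=F$.
Apply Statement~\ref{KS} to $f|_N$, with $\varepsilon(x)=d(x,S^n-N)$, and extend $k$ by the identity outside $N$.
The homeomorphism $f_1=f\circ k$ of $S^n$ agrees with $f$ on $F$ and is a diffeomorphism on $N$.
By Statement~\ref{small}(b), the set $f_1(R)$, with the transported handles and framing, is a net.

By Theorem~\ref{nets} there is $g\in\mathcal G$ such that $f_2=g\circ f_1$ maps $R$ onto itself and preserves its
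framing up to homotopy. Therefore
$$
\tau'(q,v)=f_2\bigl(\tau(f_2^{-1}(q),v)\bigr)
$$
is a tube. By Statement~\ref{tubes} there is $g'\in\mathcal G$ with $g'\circ\tau'=\tau$ on $Q\times D$.
The homeomorphism $f_3=g'\circ f_2$ agrees with $f$ on $F$ and satisfies
$$
f_3(\tau(q,v))=\tau(f_3(q),v)\qquad\text{for } (q,v)\in Q\times D .
$$
Define $\widehat f:Y\to Y$ as $f_3$ on $E\cup F$, and by $\widehat f(q,z)=(f_3(q),z)$ on $Q\times H_0$.
This bijection restricts to a homeomorphism of $\Omega'$, and $p\circ\widehat f=f_3\circ p$.
Hence it is a homeomorphism of $Y$. It extends $f|_F$.

\medskip\noindent{\it Proof of (ii).}
Let $W$ be a component of $\Omega$. Put $W'=p^{-1}(W)$ and $Q_W=Q\cap W$.
The sets $W'$ are the components of $\Omega'$.
By Lemma~\ref{Q}, the surface $Q_W$ is non-empty and connected, and $\pi_1(Q_W)\to\pi_1(W)$ is onto.
Since $Q$ has codimension at least $3$, we have $\pi_1(E\cap W)=\pi_1(W)$, and $\partial D$ is simply connected.
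By van Kampen's theorem, $\pi_1(W')$ is the pushout of
$$
\pi_1(W)\longleftarrow\pi_1(Q_W)\longrightarrow\pi_1(Q_W)\times\pi ,
$$
that is, $\pi_1(W)\times\pi$. The factor $\pi$ is the fundamental group of any fibre $\{q\}\times H_0$, $q\in Q_W$.

\medskip\noindent{\it Proof of wildness.}
Let $x\in\Fr F$, and let $U$ be a neighborhood of $x$ in $Y$.
By Q1) and (\ref{control}), $U$ contains a fibre $\{q\}\times H_0$.
(In particular, $F$ has the same frontier in $Y$ as in $S^n$.)
As just shown, the group $\pi$ of this fibre injects into the fundamental group of the component of $U-F$ which contains it.
A non-trivial perfect group does not embed in a free group.
By Statement~\ref{free}, $F$ is not locally standard in $Y$ at $x$.

\medskip\noindent{\it Proof of (iii).}
Suppose that $g_t(x)\neq x$ for some $x\in\Fr F$ and some $t$; we may assume $t=1$.
Choose a neighborhood $U$ of $x$ in $Y$ with $U\cap g_1(U)=\emptyset$.
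Map $\Omega'$ to $H\cong H_0/\partial H_0$ by projecting $Q\times H_0$ to $H_0$ and collapsing $E$ to a point.
Let $\widetilde\Omega\to\Omega'$ be the pullback of the universal covering of $H$.
Its part over $Q\times H_0$ is $Q\times\widetilde H_0$, where $\widetilde H_0$ is the universal covering of $H_0$.
We construct two cycles in $\widetilde\Omega$ which lie over $U$ and have intersection number $1$ modulo $2$.

Since the spare handles form an ample family, there are spare handles $h$ in any neighborhood of $x$ in $S^n$.
Let $a\subset Q$ be the boundary of the cocore of such a handle.
Take an arc in $Q$ running once along $h$. Join its ends by a path in $\partial R_0$ given by N2), where $R_0$ is the skeleton of $R$,
and push this path off the feet of the spare handles.
We get a loop $b$ in $Q$ which crosses $a$ exactly once.

As $\pi\neq1$, the manifold $\widetilde H_0$ has two different boundary components $S$, $S'$;
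they are $(n-3)$-spheres. Join them by an arc $c$ in $\widetilde H_0$, and let $S_1$ be a copy of $S$ pushed slightly into
the interior of $\widetilde H_0$.
The loop $a$ bounds a disk in $h$. Hence each end of the cylinder $a\times c$ projects to a loop in $E$ which bounds
a singular disk of small size in $\Omega$. Push these two disks off $Q$ by general position, and then radially into $E$.
Their lifts, together with $a\times c$, form a $2$-cycle $z$ in $\widetilde\Omega$.
The $(n-2)$-cycle $w=b\times S_1$ misses the two disks, so
$z\cdot w=(a\cdot b)(c\cdot S_1)=1$ modulo $2$.
If $h$ is sufficiently close to $x$, both cycles lie over $U$.

The isotopy $g_t|_{\Omega'}$ lifts to $\widetilde\Omega$. So $z$ is homologous to a cycle which lies over $g_1(U)$
and therefore misses $w$. This is a contradiction. Theorem~\ref{main} is proved.

\medskip\noindent{\sc Proof of Theorem~\ref{sphere}.}
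Let $F$ be a closed hemisphere, and put $\Sigma=e(\partial F)$.
The set $W'=S^n-e(F)$ is a component of $S^n-\Sigma$. So the proof of wildness given above
shows that $\Sigma$ is nowhere locally flat.
Any homeomorphism of $\partial F$ extends, by suspension, to a homeomorphism of the pair $(S^n,F)$.
By (i), any homeomorphism of $\Sigma$ extends to a homeomorphism of $S^n$ which preserves $W'$.
Choose a point $\infty\in W'$. After composing with a homeomorphism compactly supported in $W'$,
the extension fixes $\infty$. It remains to identify $S^n-\{\infty\}$ with $\mathbb R^n$.

\medskip\noindent{\sc Proof of Corollary~\ref{examples}.}
By Theorem~\ref{main}, it suffices to find any embeddings with the required symmetry.
Standard spheres and cells in $S^n$ are strongly homogeneously embedded, by coning and suspension.
By Klee's theorem \cite{Klee}, each self-homeomorphism of a compactum in $\mathbb R^m$ extends to
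$\mathbb R^{2m}$, hence to $S^n$ for $n\geqslant 2m$.
Closed connected smooth submanifolds are homogeneously embedded, by the isotopy extension theorem.

\section{Proof of Theorem~\ref{nets}}

We first show that the spare handles of a net can be rearranged at will.
Then we put any two skeleta inside one body, which can be viewed as either of them with spare handles added.

\subsection{Tools needed for the proof}

Let $T$ be a body. A smooth arc in $\Omega$ is {\it admissible\/} for $T$ if it meets $T$ only in its ends,
which lie on $\partial T$, and it leaves $T$ there in the direction of the outward normal of $\partial T$ in $T$.
We always take the cores of $1$-handles to be admissible arcs.

\begin{lemma}\label{one}
(a) Each admissible arc is the core of a $1$-handle attached to $T$, which may be chosen in any neighborhood of the arc.

(b) Let each of $h$, $h'$ be a $1$-handle attached to $T$, and let $O\subset\Omega$ be an open set containing $h\cup h'$.
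Suppose that the cores of $h$ and $h'$ are joined by a smooth isotopy of admissible arcs in $O$.
Then a diffeomorphism with compact support in $O$ takes $T\cup h$ onto $T\cup h'$, and matches the framings up to
a homotopy with compact support in $O$.
\end{lemma}

\begin{proof}
Along its core $a$, a framed handle defines a field of $(n-3)$-frames in the normal bundle of $a$;
the cocore directions form the orthogonal complement of this field.
At the two ends of $a$ the field is prescribed by the framing of $T$.
Conversely, by existence and uniqueness of tubular neighborhoods, any such field determines a framed handle,
uniquely up to an ambient isotopy near the handle which preserves $T$.
After the normal bundle of $a$ is trivialized, these fields are the paths with prescribed ends in the Stiefel manifold
$$
V_{n-3}(\mathbb R^{n-1})=SO(n-1)/SO(2).
$$
This manifold is connected, which proves (a).
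It is also simply connected, which proves (b) when the cores coincide.
In general, extend the isotopy of the cores to an ambient isotopy which preserves $T$ and has compact support in $O$.
This changes the framing of $T$ only by a homotopy, and makes the cores coincide.
\end{proof}

Suppose that a null family of disjoint $1$-handles is attached to a body.
Apply Lemma~\ref{one} in pairwise disjoint neighborhoods of these handles, and use Statement~\ref{small}(c).
We see that the equivalence class of the resulting body does not change if we perturb the cores slightly and
make the handles as thin as we please. This will be used several times.

\begin{lemma}\label{disjoint}
For any handlebodies $T$, $T'$ there is $g\in\mathcal G$ such that $g(T')\cap T=\emptyset$.
\end{lemma}

\begin{proof}
The set $T$ is closed and nowhere dense in $\Omega$. Working in pairwise disjoint neighborhoods of the
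$0$-handles of $T'$, shrink each of them to a tiny ball which misses $T$.
Since $1+3<n$, the cores of the $1$-handles can now be perturbed, away from their ends, so as to miss $T$.
Finally, make these handles thin.
\end{proof}

\begin{lemma}\label{match}
Let $\{A_i\}$ and $\{B_j\}$ be ample families. There exist a bijection $\sigma$ between their index sets and
a null family of paths in $\Omega$, the $i$-th of which joins $A_i$ to $B_{\sigma(i)}$.
\end{lemma}

\begin{proof}
Fix $i$, and run from a point of $A_i$ towards $F$ along a shortest geodesic.
Points of this geodesic close to $F$ are joined to members of $\{B_j\}$ by paths of arbitrarily small size.
Each $B_j$ is at a positive distance from $F$. Hence, for infinitely many $j$, there is a path in $\Omega$ of size at most
$2\|A_i\|$ from $A_i$ to $B_j$.
So we can choose inductively an injection $i\mapsto j(i)$ and a null family of paths from $A_i$ to $B_{j(i)}$.
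In the same way we get an injection $j\mapsto i(j)$ and a null family of paths from $B_j$ to $A_{i(j)}$.
The Schr\"oder--Bernstein construction gives a bijection $\sigma$ such that each pair $(i,\sigma(i))$ comes from one
of the two injections. The corresponding paths form a null family.
\end{proof}

Infinitely many small moves with overlapping supports may have a large total effect.
The next lemma allows us to perform them in finitely many rounds, with disjoint supports in each round.

\begin{lemma}\label{colour}
Any null family $\{P_i\}$ can be divided into finitely many classes with the following property.
For each class there are pairwise disjoint open sets, whose closures form a null family, such that each $P_i$ of this
class lies in one of them.
\end{lemma}

\begin{proof}
Put $\delta(x)=d(x,F)$. For each $t>0$ only finitely many $P_i$ meet $\{\delta\geqslant t\}$.
So we can choose a sequence $t_1>t_2>\ldots$ tending to $0$, with $t_1>\max\delta$, such that each $P_i$ which
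meets $\{\delta\geqslant t_k\}$ lies in $\{\delta>t_{k+1}\}$.
Say that $P_i$ has level $k$ if $t_{k+1}\leqslant\max_{P_i}\delta<t_k$. Then $P_i$ lies in
$$
L_k=\{t_{k+2}<\delta<t_k\}.
$$
The sets $L_k$ with $k$ of the same parity are pairwise disjoint.
Choose positive numbers $d_k\to0$ such that $\diam P_i<d_k$ for all $P_i$ of level $k$.
Then each such $P_i$ lies in one of the sets
$$
O_{k,m}=L_k\cap\prod_{j=1}^{n+1}\bigl((m_j-1)d_k,\ (m_j+1)d_k\bigr),\qquad m\in\mathbb Z^{n+1}.
$$
Choose one of them, and define the class of $P_i$ as the residue of $(k,m)$ modulo $2$.
Different sets $O_{k,m}$ with the same residue are disjoint.
For each $k$ only finitely many $O_{k,m}$ are non-empty, and their sizes tend to $0$ as $k\to\infty$.
\end{proof}

\subsection{Rearranging the spare handles}

\begin{statement}\label{slide}
Let $R_0$ be a skeleton. Let each of the bodies $T$, $T'$ be obtained from $R_0$ by attaching an ample family of
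pairwise disjoint $1$-handles. Then $T\sim T'$.
\end{statement}

\begin{proof}
Put $Q_0=\partial R_0$. By Lemma~\ref{match}, the two families of handles can be indexed as $\{h_i\}$ and $\{h_i'\}$
so that there is a null family of paths in $\Omega$ from $h_i$ to $h_i'$.
Let $a_i,a_i':I\to\Omega$ be the cores. After a perturbation, all the arcs $a_i$, $a_j'$ are pairwise disjoint.

\underline{Step 1. Homotopies of the cores.}
By N2), there is a null family of paths $\beta_i$ in $Q_0$ from $a_i(0)$ to $a_i'(0)$.
Apply N2) again, to the paths $a_i^{-1}\beta_ia_i'$. We get paths $\gamma_i$ in $Q_0$ from $a_i(1)$ to $a_i'(1)$,
and a null family of maps $G_i:I\times I\to\Omega$ such that
$$
G_i(s,0)=a_i(s),\quad G_i(s,1)=a_i'(s),\quad G_i(0,t)=\beta_i(t),\quad G_i(1,t)=\gamma_i(t).
$$

\underline{Step 2. Isotopies of the cores.}
By general position in the surface $Q_0$, we may assume that $\beta_i$ and $\gamma_i$ are smooth, that
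$\beta_i(t)\neq\gamma_i(t)$ for all $t$, and that these paths avoid the ends of $a_j$ and $a_j'$ for $j\neq i$.
Make $G_i$ smooth, and alter it slightly near the sides $s=0$ and $s=1$, so that each path $G_i(\cdot,t)$ leaves $R_0$ at both ends
along the outward normal. Now $G_i^{-1}(R_0)$ consists of these two sides and of a compact subset of the open square.

Make $G_i$ transverse to $R_0$ and to $Q_0$ on the open square. For $n\geqslant6$ the compact subset becomes empty.
For $n=5$ it becomes a finite set, mapped to distinct points of $\mathring R_0$, and we remove these points as follows.
Join such a point to $Q_0$ by an arc which lies in a single handle of $R_0$ and does not otherwise meet the image of $G_i$.
Near this arc there are coordinates $(r,u,v)\in\mathbb R\times\mathbb R^2\times\mathbb R^2$ in which
$R_0=\{r\leqslant1,\ v=0\}$, the arc is $I\times\{0\}\times\{0\}$, and the sheet of $G_i$ is $\{r=0,\ u=0\}$.
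Replace this sheet by $\{r=\varphi(v),\ u=0\}$, where $\varphi$ is a bump function with $\varphi(0)$ slightly greater than $1$.
The new sheet misses $R_0$.

After a further small perturbation, each $G_i(\cdot,t)$ is an embedding (since $n\geqslant4$), and the image of $G_i$
misses $a_j$ and $a_j'$ for $j\neq i$ (since $2+1<n$).
Thus $G_i$ is an isotopy of arcs admissible for $R_0$.
By Statement~\ref{small}(a), the family $\{G_i\}$ is still null.

\underline{Step 3. Performing all the isotopies.}
By local finiteness, we can make the handles so thin that for $j\neq i$ the set $h_j\cup h_j'$ misses
$$
P_i=h_i\cup h_i'\cup G_i(I\times I).
$$
Then $G_i$ is an isotopy of admissible arcs for {\it any\/} body which consists of $R_0$ and of one of the handles
$h_j$, $h_j'$ for each $j\neq i$.

Apply Lemma~\ref{colour} to $\{P_i\}$, and let $J_1,\ldots,J_l$ be the resulting classes of indices.
For $0\leqslant c\leqslant l$, let $T_c$ consist of $R_0$, of the handles $h_i'$ with $i\in J_1\cup\ldots\cup J_c$, and
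of the handles $h_i$ for all other $i$. Then $T_0=T$ and $T_l=T'$.

Fix $c\geqslant1$, and let $O$ be one of the open sets provided for the class $J_c$.
It contains only finitely many of the sets $P_i$, $i\in J_c$.
For these indices replace $h_i$ by $h_i'$, one index at a time.
By Lemma~\ref{one}(b), each replacement is realized by a diffeomorphism with compact support in $O$;
let $g_O$ be the composition of these diffeomorphisms.
By Statement~\ref{small}(c), the maps $g_O$ together define an element of $\mathcal G$.
It takes $T_{c-1}$ onto $T_c$, and matches the framings up to homotopy.
Hence $T_0\sim T_1\sim\ldots\sim T_l$.
\end{proof}

\subsection{Existence of nets}

Take a smooth triangulation of $\Omega$ such that $\diam\sigma\leqslant d(\sigma,F)$ for each simplex $\sigma$.
Its simplices form a null family.
Choose pairwise disjoint framed $3$-balls centered at the vertices, each inside the open star of its vertex.
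For each edge, choose an admissible arc which joins the two corresponding balls and closely follows the edge;
make these arcs disjoint. Attach thin $1$-handles along them, by Lemma~\ref{one}(a).
We obtain a handlebody $R_0$ which evidently satisfies N1).

Let $\alpha$ be a path in $\Omega$ with ends on $\partial R_0$. Join its ends to nearby vertices within $R_0$.
By cellular approximation, the extended path is homotopic rel ends to an edge path, within the union of
the simplices which it meets. Each edge is homotopic to a path in $R_0$, within the stars of its vertices.
Hence $\alpha$ is homotopic rel ends to a path in $R_0$.
Divide this path into pieces lying in single handles, and move the division points, within the feet of the $1$-handles, to $\partial R_0$.
Each handle is a ball which meets $\partial R_0$ in a connected set, so each piece can be pushed into $\partial R_0$
within its handle. By Statement~\ref{small}(a), the size of the whole homotopy is bounded by a modulus of $\|\alpha\|$.
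Thus $R_0$ is a skeleton.

Finally, attach one more small $1$-handle to each $0$-handle. The result is a net.

\subsection{Uniqueness of nets}

Let $R$, $R'$ be nets with skeleta $R_0$, $R_0'$.
Elements of $\mathcal G$ take nets to nets, so by Lemma~\ref{disjoint} we may assume that $R_0\cap R_0'=\emptyset$.

By N1), there is a null family of paths in $\Omega$ which contains, for each $0$-handle $A$ of $R_0$, a path from $A$ to a $0$-handle
of $R_0'$, and for each $0$-handle $B$ of $R_0'$, a path from $B$ to a $0$-handle of $R_0$.
Since $1+3<n$, these paths can be taken to be pairwise disjoint arcs admissible for $R_0\cup R_0'$.
Attach thin $1$-handles $c_A$ and $c_B$ along them, and put
$$
T=R_0\cup R_0'\cup\bigcup_Ac_A\cup\bigcup_Bc_B .
$$

The sets $B\cup c_B$ form a null family of pairwise disjoint $3$-balls, each of which meets $R_0$ in one disk on $\partial R_0$.
Push these balls back into $R_0$, by isotopies supported in pairwise disjoint neighborhoods of them.
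By Statement~\ref{small}(c), we get an equivalence $g\in\mathcal G$ which takes the body
$$
R_0^*=R_0\cup\bigcup_B(B\cup c_B)
$$
onto $R_0$. The body $T$ is obtained from $R_0^*$ by attaching a null family of pairwise disjoint $1$-handles, namely
the $1$-handles of $R_0'$ and the handles $c_A$.
This family is ample, because each $0$-handle $A$ of $R_0$ meets $c_A$.
Hence, after a homotopy of the framing, $g(T)$ is obtained from $R_0$ by attaching an ample family of $1$-handles.
By Statement~\ref{slide}, we have $T\sim g(T)\sim R$.

The construction of $T$ is symmetric in $R_0$ and $R_0'$. So $T\sim R'$ as well, and $R\sim R'$.
Theorem~\ref{nets} is proved.

\section{Proof of Theorem~\ref{recognition}}

We verify the hypotheses of Statement~\ref{EQ}.
The main point is that a loop in a fibre $\{q\}\times H_0$ can be contracted in $Y$ by sliding it along $Q$
to a point of $F$, and that there is much freedom in the choice of this point.

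By a {\it ray\/} from $q\in Q$ to $x\in F$ we mean a path $r:I\to S^n$ with $r(0)=q$, $r([0,1))\subset Q$ and $r(1)=x$.

\begin{lemma}\label{rays}
There is a modulus $\omega$ such that from each $q\in Q$ there are rays of size at most $\omega(d(q,F))$ to
infinitely many points of $F$.
\end{lemma}

\begin{proof}
Put $\delta=d(q,F)$ and $B=\{y\in S^n:\ d(y,q)<2\delta\}$. Let $W$ be the component of $B-F$ which contains $q$, and let
$A\subset F$ be its frontier in $B$.
If $A$ were finite, then $B-A$ would be connected, hence equal to $W$.
Then $B\cap F$ would be finite and non-empty, which is impossible since $F$ is perfect. So $A$ is infinite.

Consider paths $\alpha$ from $q$ with $\alpha([0,1))\subset W$ and $\alpha(1)\in A$.
Their ends are dense in $A$: given $a\in A$, go within $W$ to a point very close to $a$, and then
straight towards $a$ until $F$ is first met. So infinitely many ends occur. Each such path has size at most $4\delta$.

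Given such a path $\alpha$, choose $0=t_0<t_1<\ldots$ tending to $1$.
By Q1), join $\alpha(t_k)$ to $Q$ by a path $\sigma_k$; let $\sigma_0$ be constant.
By Q2), replace each path $\sigma_k^{-1}\,\alpha|_{[t_k,t_{k+1}]}\,\sigma_{k+1}$ by a path in $Q$ with the same ends.
The sizes of the new paths tend to $0$, and their ends tend to $\alpha(1)$.
Hence their concatenation is a ray from $q$ to $\alpha(1)$. Its size is bounded by a modulus of $\delta$.
\end{proof}

\begin{lemma}\label{GP}
Let $P$ be a compact polyhedron with $\dim P\leqslant2$, let $u:P\to S^n$ be a map, and let $P_0\subset P$ be a closed set with
$u(P_0)\cap Q=\emptyset$. Then $u$ can be approximated arbitrarily closely by maps $u':P\to S^n-Q$ such that
$u'=u$ on $P_0\cup u^{-1}(F)$ and $(u')^{-1}(F)=u^{-1}(F)$.
\end{lemma}

\begin{proof}
The surface $Q$ is closed in $\Omega$, and $2+2<n$.
Apply general position on the open set $u^{-1}(\Omega)$, moving each point $u(x)$ by less than $\varepsilon\, d(u(x),F)$,
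where $\varepsilon<1$ is small.
\end{proof}

Call a map $u$ of a compactum into $Y$ {\it good\/} if $u^{-1}(Z)$ is compact.
Maps into $\Omega'$ and maps into $Y-Z$ are good. So is any map whose domain is a finite union of closed sets
on each of which it is good.

Let $\lambda:S^1\to H_0$ be a loop, and let $r$ be a ray. Define a map $D^2\to Y$ in polar coordinates by
$$
(s,\theta)\mapsto(r(1-s),\lambda(\theta))\in Q\times H_0\quad\text{for } s>0,\qquad 0\mapsto r(1).
$$
It is continuous by (\ref{control}). We call it a {\it cap\/} with {\it apex\/} $r(1)$.
A map $u:D^2\to Y$ is a {\it regular disk\/} if there are finitely many disjoint subdisks in $\mathring D^2$ such that
$u$ is a cap on each of them, and is good on the closure of the rest of $D^2$.

\begin{lemma}\label{disks}
Any two points of $Y$ are joined by a good path, and any good loop bounds a regular disk.
Moreover, for each $\varepsilon>0$ there is $\delta>0$ such that

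(a) any two points at distance less than $\delta$ are joined by a good path of diameter less than $\varepsilon$;

(b) any good loop of diameter less than $\delta$ bounds a regular disk of diameter less than $\varepsilon$, whose apexes
may be chosen outside any given finite set.
\end{lemma}

\begin{proof}
By compactness, it suffices to prove (a) and (b) near each point $y\in Y$. For $y\in\Omega'$ they are evident.
Let $y\in F$. The sets $p^{-1}(V)$, where $V$ is an open ball about $y$ in $S^n$, form a base of neighborhoods of $y$.

Each point of $p^{-1}(V)\cap Z$ is joined to a point outside $Z$ by a path in $p^{-1}(V)$ which lies in a single fibre
$\{q\}\times H_0$. By Lemma~\ref{GP}, the set $p^{-1}(V)-Z=V-Q$ is path connected. This proves (a).

Let $\lambda$ be a good loop in $p^{-1}(V')$, where $V'$ is a much smaller ball about $y$.
We may assume that $\lambda$ does not lie entirely in $Z$; otherwise insert an excursion within one fibre.
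The compact set $\lambda^{-1}(Z)$ lies in the open set $\lambda^{-1}(Q\times\mathring H_0)$.
So it is covered by finitely many non-overlapping arcs which are mapped into $Q\times H_0$, and whose ends are mapped outside $Z$.
On such an arc write $\lambda(t)=(q(t),z(t))$, $t\in I$.
The collar $H_0-K$ is connected. Hence this path is homotopic rel ends, within $q(I)\times H_0$, to a loop in
$\{q(0)\}\times H_0$ followed by a path in $q(I)\times(H_0-K)$.

These homotopies give a good map of a disk with finitely many holes. Its outer boundary is $\lambda$.
One inner boundary is a loop $\mu$ in $Y-Z=S^n-Q$, and the others are loops in fibres.
Contract $\mu$ in a small ball of $S^n$, and push the contraction off $Q$ by Lemma~\ref{GP}.
Fill the remaining holes by caps, using rays from Lemma~\ref{rays} whose ends avoid the given finite set.
We obtain a regular disk. The sizes of the fibres of $\tau$ and of the rays used here tend to $0$ with the radius of $V'$,
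independently of $\lambda$ and of the finite set.
So the disk lies in $p^{-1}(V)$ if $V'$ is sufficiently small. This proves (b).

The same arguments, with $V=V'=S^n$, prove the first assertion.
\end{proof}

\begin{lemma}\label{LC1}
The compactum $Y$ is $LC^1$ and simply connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{disks}, $Y$ is path connected and $LC^0$. Let $\lambda:S^1\to Y$ be any loop.
Inscribe in $S^1$ the regular $3\cdot2^k$-gons, $k\geqslant0$, with a common vertex.
Their sides divide the open disk into triangles whose diameters tend to $0$.
Map each side to a good path between the images under $\lambda$ of its ends. Then map each triangle to a regular disk.
By Lemma~\ref{disks}, this can be done so that the diameters of these paths and disks tend to $0$.
We thus get a continuous extension of $\lambda$ over $D^2$.
By the same lemma, the image of the extension can be made arbitrarily small if $\lambda$ has sufficiently small diameter.
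\end{proof}

\begin{lemma}\label{ANR}
The compactum $Y$ is an $n$-dimensional ANR with the homology of $S^n$, and
$H_*(Y,Y-\{y\})\cong H_*(\mathbb R^n,\mathbb R^n-\{0\})$ for all $y\in Y$.
\end{lemma}

\begin{proof}
The space $Y$ is the union of $F$ and of countably many $n$-cells, so $\dim Y=n$ by the countable sum theorem.

The point inverses of $p$ are acyclic compact polyhedra.
By the Vietoris--Begle theorem \cite[Chap.~6, \S9]{Spanier}, for each open or closed set $V\subset S^n$
the map $p^{-1}(V)\to V$ induces isomorphisms of integral \v Cech cohomology.
In particular, if $V$ is a closed ball, the compactum $C=p^{-1}(V)$ has trivial reduced \v Cech cohomology.
Then its reduced \v Cech homology is trivial as well. Indeed, write $C$ as an inverse limit of a sequence of compact polyhedra.
After passing to a subsequence, the bonding maps vanish on reduced cohomology. By the universal coefficient theorem,
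compositions of two consecutive bonding maps vanish on reduced homology.
Each point of $F$ has a base of neighborhoods of the form $C$, and the other points of $Y$ are manifold points.
By Lemma~\ref{LC1} and Statement~\ref{Hurewicz}, $Y$ is an ANR.

For open $V$, both $V$ and $p^{-1}(V)$ are now ANRs. So the map $p^{-1}(V)\to V$ induces isomorphisms of integral singular cohomology,
and therefore of integral singular homology. It remains to take $V=S^n$, and $V=S^n-\{y\}$ for $y\in F$.
\end{proof}

\begin{lemma}\label{DDP}
The compactum $Y$ has the disjoint disks property.
\end{lemma}

\begin{proof}
Let $u_1,u_2:D^2\to Y$ be given. Take a fine triangulation of $D^2$, and apply Lemma~\ref{disks}(a) to its edges and
Lemma~\ref{disks}(b) to its triangles. After this approximation, $u_1$ and $u_2$ are regular disks whose finite sets of apexes $A_1$, $A_2$
are disjoint.

Let $C_j$ be the set $u_j^{-1}(F)$ with the centers of the caps removed. It is compact.
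It misses the subdisks which carry the caps, and it misses $u_j^{-1}(Z)$; the union of these subdisks with $u_j^{-1}(Z)$ is compact.
Hence $C_j$ has a compact polyhedral neighborhood $P_j$ in $D^2$ which misses these subdisks and is mapped into $Y-Z=S^n-Q$.
We may take $u_j(P_j)$ as close to $F$ as we please. The frontier of $P_j$ in $D^2$ is mapped into $\Omega-Q$.

Regard $u_j|_{P_j}$ as maps into $S^n$. Since $n\geqslant5$, a small perturbation, fixed on the frontiers, puts them in general position
near $F$, so that
$$
u_1(P_1)\cap u_2(P_2)\cap F=\emptyset,\qquad u_1(P_1)\cap A_2=\emptyset,\qquad u_2(P_2)\cap A_1=\emptyset .
$$
Then push them off $Q$ by Lemma~\ref{GP}, again keeping the frontiers fixed.
This preserves the three conditions, and we have maps into $Y-Z$ once more.
These changes are small in $S^n$ and take place close to $F$. By (\ref{control}), they are small in $Y$.

We have $u_j(D^2)\cap F\subset A_j\cup u_j(P_j)$. Therefore $u_1(D^2)\cap u_2(D^2)$ is now a compact subset of the smooth
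$n$-manifold $\Omega'$. General position near this set makes the two images disjoint.
\end{proof}

\noindent{\sc Proof of Theorem~\ref{recognition}.}
The set $\Omega'$ is a non-empty open subset of $Y$, and it is an $n$-manifold.
By Lemmas~\ref{LC1}, \ref{ANR} and~\ref{DDP}, all other hypotheses of Statement~\ref{EQ} hold. Hence $Y\cong S^n$.

\begin{thebibliography}{99}

\bibitem{Bing57}
R.H. Bing, $E^3$ does not contain uncountably many mutually exclusive wild surfaces,
Bull. Amer. Math. Soc. 63 (1957) 404.

\bibitem{Bing61}
R.H. Bing, A surface is tame if its complement is 1-ULC,
Trans. Amer. Math. Soc. 101 (1961) 294--305.

\bibitem{Borsuk}
K. Borsuk. Theory of Retracts. PWN, Warszawa, 1967.

\bibitem{Bothe}
H.G. Bothe, Ein homogen wilder Knoten, Fund. Math. 60 (1967) 271--283.

\bibitem{BC}
C.E. Burgess, J.W. Cannon, Embeddings of surfaces in $E^3$,
Rocky Mountain J. Math. 1 (1971) 259--344.

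\bibitem{Cannon}
J.W. Cannon, Shrinking cell-like decompositions of manifolds. Codimension three,
Ann. of Math. 110 (1979) 83--112.

\bibitem{Daverman78}
R.J. Daverman, Embeddings of $(n-1)$-spheres in Euclidean $n$-space,
Bull. Amer. Math. Soc. 84 (1978) 377--405.

\bibitem{Daverman79}
R.J. Daverman, Embedding phenomena based upon decomposition theory: wild Cantor sets
satisfying strong homogeneity properties, Proc. Amer. Math. Soc. 75 (1979) 177--182.

\bibitem{D-dec}
R.J. Daverman. Decompositions of Manifolds. Academic Press, 1986.

\bibitem{DH}
R.J. Daverman, D.M. Halverson, The cell-like approximation theorem in dimension 5,
Fund. Math. 197 (2007) 81--121.

\bibitem{DV}
R.J. Daverman, G.A. Venema. Embeddings in Manifolds.
Graduate Studies in Mathematics 106, Amer. Math. Soc., 2009.

\bibitem{Edwards-susp}
R.D. Edwards, Suspensions of homology spheres, arXiv:math/0610573.

\bibitem{Edwards}
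R.D. Edwards, Approximating certain cell-like maps by homeomorphisms, arXiv:1607.08270.

\bibitem{Frolkina}
O. Frolkina, Wild high-dimensional Cantor fences in $\mathbb R^n$, Part I, arXiv:2212.02393.

\bibitem{Garza}
G.G. Garza, Homogeneity by isotopy, Proc. Amer. Math. Soc. 74 (1979) 379--380.

\bibitem{Halmos}
P.R. Halmos, Permutations of sequences and the Schr\"oder--Bernstein theorem,
Proc. Amer. Math. Soc. 19 (1968) 509--510.

\bibitem{HV1}
G. Hinojosa, A. Verjovsky, Homogeneity of dynamically defined wild knots, arXiv:math/0508540.

\bibitem{HV2}
G. Hinojosa, A. Verjovsky, Some examples of dynamically defined ambient homogeneous wild knots
in higher dimensions, arXiv:1304.1614.

\bibitem{Hirsch}
M.W. Hirsch. Differential Topology. Springer-Verlag, 1976.

\bibitem{Hurewicz}
W. Hurewicz, Homotopie, Homologie und lokaler Zusammenhang, Fund. Math. 25 (1935) 467--485.

\bibitem{Kervaire}
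M.A. Kervaire, Smooth homology spheres and their fundamental groups,
Trans. Amer. Math. Soc. 144 (1969) 67--72.

\bibitem{KS}
R.C. Kirby, L.C. Siebenmann. Foundational Essays on Topological Manifolds, Smoothings, and
Triangulations. Annals of Mathematics Studies 88, Princeton Univ. Press, 1977.

\bibitem{Klee}
V.L. Klee, Some topological properties of convex sets, Trans. Amer. Math. Soc. 78 (1955) 30--45.

\bibitem{Newman50}
M.H.A. Newman, Local connection in locally compact spaces, Proc. Amer. Math. Soc. 1 (1950) 44--53.

\bibitem{Newman66}
M.H.A. Newman, The engulfing theorem for topological manifolds, Ann. of Math. 84 (1966) 555--571.

\bibitem{Quinn83}
F. Quinn, Resolutions of homology manifolds, and the topological characterization of manifolds,
Invent. Math. 72 (1983) 267--284.

\bibitem{Quinn87}
F. Quinn, An obstruction to the resolution of homology manifolds, Michigan Math. J. 34 (1987) 285--291.

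\bibitem{Spanier}
E.H. Spanier. Algebraic Topology. McGraw-Hill, 1966.

\end{thebibliography}
\end{document}
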